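\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
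\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The anticyclotomic main conjecture at Eisenstein primes]
{A short proof of the anticyclotomic main conjecture for elliptic curves at Eisenstein primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Castella, Grossi, Lee and Skinner on the anticyclotomic main conjecture for an elliptic curve $E/\Q$ at a good Eisenstein prime, without their hypothesis on the Selmer corank. Their Kolyvagin system argument is replaced by Cramer's rule, applied to a deformation of the Selmer matrix whose submaximal minors are coprime. The trivial character is reached by a congruence with tamely ramified twists.
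\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Statement of the main result}

Fix an elliptic curve $E/\Q$ of conductor $N$, with newform $f=\sum a_nq^n$, and a prime $p\nmid 2N$. We are concerned with the \emph{Eisenstein} case, in which
\[
E[p]^{ss}=\F_p(\phi)\oplus\F_p(\psi)
\]
for two characters of $G_\Q$. Their product is the mod $p$ cyclotomic character $\omega$. Fix also an embedding $\overline{\Q}\hookrightarrow\Qpb$, with decomposition group $G_p\subset G_\Q$, and an imaginary quadratic field $K$ subject to three conditions:
\begin{gather}
\text{$p\mathcal{O}_K=v\bar v$ with $v\neq\bar v$, where $v$ is given by the embedding;}\tag{spl}\\
\text{all prime factors of $N$ are split in $K$;}\tag{Heeg}\\
\text{$K$ has odd discriminant $D_K<-3$.}\tag{disc}
\end{gather}

Write $K_\infty/K$ for the anticyclotomic $\Z_p$-extension, $\Gamma$ for its Galois group, $\Lambda=\Z_p\llbracket\Gamma\rrbracket$, and $\Lambda^\ur=\Z_p^\ur\llbracket\Gamma\rrbracket$ with $\Z_p^\ur=W(\overline{\F}_p)$. The main conjecture compares two objects. One is the Pontryagin dual $\fX_E$ of the group of classes in $\rH^1(K_\infty,E[p^\infty])$ that are locally trivial at every place not above $v$. The other is the $p$-adic $L$-function $\cL_E\in\Lambda^\ur$ of Bertolini--Darmon--Prasanna \cite{BDP}, which interpolates $L(f/K,\xi,1)$ for characters $\xi$ of infinity type $(n,-n)$, $n>0$.

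\begin{thmintro}\label{thm:A}
Let $E$, $p$ and $K$ be as above, and suppose that $\phi|_{G_p}$ is neither trivial nor equal to $\omega|_{G_p}$. Then $\fX_E$ is a torsion $\Lambda$-module, and
\[
\mathrm{char}_\Lambda(\fX_E)\Lambda^\ur=(\cL_E).
\]
\end{thmintro}

This contains the main result of Castella--Grossi--Lee--Skinner \cite[Thm.~C]{CGLS}, which assumes in addition that $\mathrm{Sel}_{p^\infty}(E/K)$ has corank one. From that result they derive Perrin-Riou's main conjecture under the same hypotheses, a $p$-converse theorem, and cases of the $p$-part of the Birch--Swinnerton-Dyer formula. The corank hypothesis was later removed by Castella--Grossi--Skinner \cite{CGS}. So the statement is known, and the contribution of this paper is the proof.

\subsection{Method of proof and outline of the paper}

Let $\cF_E$ be a characteristic power series of $\fX_E$. As in \cite{CGLS}, we prove that $\cF_E$ and $\cL_E$ have the same Iwasawa invariants, and that $\cF_E$ divides $\cL_E$. In \S\ref{sec:alg} we write $\cF_E$ as a determinant, which can then be reduced modulo $p$ directly. In \S\ref{sec:an} we compare the outcome with the Eisenstein congruence for $\cL_E$.

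The divisibility is the hard part of \cite{CGLS} and \cite{CGS}, and here our route is different. The ordinary Selmer group is the kernel of a square matrix $D$, and the Heegner class is a column vector $z$ with $Dz=0$. The reciprocity law of class field theory gives a row vector $z^*$ with $z^*D=0$, and Cramer's rule gives
\begin{equation}\label{eq:intro}
\cH^2\cdot\adj(D)=\cF_E\cdot zz^*,
\end{equation}
where $\cH$ is the coordinate of $z$ at $v$. The explicit reciprocity law identifies $\cH^2$ with $\cL_E$. If the entries of the adjugate matrix $\adj(D)$ were coprime, we would be done.

In general they are not, so in \S\ref{sec:def} we deform the identity. At Kolyvagin primes $\ell_1,\dots,\ell_r$ we tilt the unramified local condition by variables $u_1,\dots,u_r$, and show that $z$ deforms along with it. At a given character $\alpha$, the linear term of the deformed matrix is a generic alternating matrix. Alternating matrices of odd size have corank greater than one only in codimension three, so the entries of the deformed adjugate have no common factor vanishing at $\alpha$.

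This requires $\alpha\neq\alpha^{-1}$. We therefore work only with twists by ring class characters ramified at one more prime $\ell_0$. When $\ell_0\equiv1\pmod{p^k}$, the divisibility for these twists implies the untwisted divisibility modulo $p^k$. That is the content of \S\ref{sec:proof}, and it is the reason why no corank hypothesis appears.

The argument has no error terms and no induction on auxiliary primes. It uses neither the structure theorem coming from the Cassels--Tate pairing nor the theorem of Cornut--Vatsal, and it does not pass through Perrin-Riou's conjecture. Besides general Galois cohomology, Serre's open image theorem and the norm relations for Heegner points, we quote the construction of $\cL_E$ and Theorems~\ref{thm:GL1}, \ref{thm:Kriz} and \ref{thm:ERL}. All four are also inputs to \cite{CGLS}, and none of them bounds a Selmer group of $E$. No result of \cite{CGLS}, \cite{CGS} or \cite{How} is used.

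\subsection{Relation to previous works}

The division of the proof into an equality of invariants and a divisibility is due to Greenberg--Vatsal \cite{GV}, and in the present setting to \cite{CGLS}. Our \S\ref{sec:an} is the argument of \cite[\S2]{CGLS}, which rests on Kriz's work \cite{Kriz}. The divisibility is proved in \cite{CGLS,CGS} by extending the method of Kolyvagin \cite{Kol} and Howard \cite{How}, with error terms in the style of \cite{Nek07}. Keller--Yin \cite{KY} build on the same argument to remove the condition on $\phi|_{G_p}$. We do not treat that case, nor the divisibility for non-split $p$ in \cite[Cor.~D]{CGLS}.

Several ideas in \S\ref{sec:def} have precedents. The coefficients of our deformed class play the part of Kolyvagin's derivative classes, which were viewed as Taylor coefficients by Darmon \cite{Dar}. Reading off their local behaviour from a cocycle identity goes back to Nekov\'a\v{r} \cite{Nek92}. Limits of Kolyvagin primes were introduced by Sweeting \cite{Swe}, and Marannino--Zerman \cite{MZ} use them to run Howard's argument in a residually irreducible setting. Deformations along tame ring class characters occur in the work announced by OpenAI on the $p$-converse theorem and expounded by Burungale--Tian \cite{BT}. Closest to our use of minors is the work of Xu \cite{Xu}, who follows Fan--Wan and OpenAI and bounds cyclotomic $\mu$-invariants by means of a tame deformation with generic linear term. (We know the manuscripts of OpenAI and Fan--Wan only through \cite{BT,Xu}.) To our knowledge, the use of \eqref{eq:intro} along a family of self-dual local conditions, and the treatment of the trivial character in \S\ref{sec:proof}, are new.

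\section{Algebraic side}\label{sec:alg}

The hypotheses of Theorem~\ref{thm:A} are in force throughout the paper. In this section we express $\mathrm{char}_\Lambda(\fX_E)$ as a determinant and compute it modulo $p$.

\subsection{Preliminaries}

Let $T=T_pE$, with Galois action $\rho$ and Weil pairing $\langle\,,\rangle$. We fix a generator of $\Z_p(1)$ and a complex conjugation $\tau$. Frobenius elements are arithmetic, and $\Gamma$ acts contragrediently on Pontryagin duals. Let $\Psi:G_K\to\Lambda^\times$ be the inverse of the tautological character, so that Shapiro's lemma identifies the cohomology of $T\otimes\Lambda(\Psi)$ with the Iwasawa cohomology of $T$. A prime $w\mid N$ of $K$ is split, hence finitely decomposed in $K_\infty$. Thus $\gamma_w:=\Psi(\Frob_w)$ satisfies $\gamma_{\bar w}=\gamma_w^{-1}\neq1$.

\begin{lemma}\label{lem:open}
The curve $E$ is ordinary at $p$, and $\rho(G_\Q)$ is open in $\mathrm{GL}_2(\Z_p)$.
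\end{lemma}

\begin{proof}
At a supersingular prime, $E[p]$ is irreducible under $G_p$ \cite[\S1.11]{Ser}. So $E$ is ordinary, and exactly one of $\phi,\psi$ is unramified at $p$. If $E$ had complex multiplication, $E[p]^{ss}$ would be invariant under twisting by the quadratic character of the CM field. That character would equal $\psi/\phi$ and so be ramified at $p$, whereas ordinary primes split in the CM field. Hence Serre's open image theorem \cite{Ser} applies.
\end{proof}

Our hypothesis is symmetric in $\phi$ and $\psi$, and we label them so that $\phi$ is unramified at $p$. Then $\phi(p)\neq1$. For $w\mid p$ there is an exact sequence of $G_w$-modules $0\to T^+\to T\to T^-\to0$, where $T^-$ is the Tate module of the reduction $\tilde E$ and $T^-/p=\F_p(\phi)$. Identifying $\phi$ with its Teichm\"uller lift, put
\[
\theta_1=\phi,\qquad\theta_2=\phi^{-1}\epsilon_{\rm cyc},\qquad W_i=\Z_p(\theta_i).
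\]
The modules $W_1,W_2$ are Cartier dual to each other and lift the two constituents of $E[p]$.

\subsection{Selmer complexes as matrices}\label{ss:complex}

A \emph{coefficient ring} is a complete Noetherian local ring $(A,\fm)$ with finite residue field $\F$ of characteristic $p$. Let $\Sigma$ be a finite $\tau$-stable set of primes of $K$ containing those dividing $Np$, and let $\chi:G_{K,\Sigma}\to1+\fm$ be a continuous character unramified at $N$. For $W\in\{T,W_1,W_2\}$ put $W_\chi=W\otimes A(\chi)$ and $\overline W=W\otimes\F$.

The global and local complexes of continuous cochains of $W_\chi$ are perfect over $A$. They commute with derived tensor product with finite $A$-modules and with change of coefficient ring (\cite[\S\S3.4, 4.2]{Nek06}, \cite[Prop.~1.6.5]{FK}). For $w\mid p$, our hypothesis on $\phi$ and local duality give $\rH^0(K_w,\overline W)=\rH^2(K_w,\overline W)=0$. So the cohomology of $W_\chi$ at $w$ lies in degree one, is free of rank $\rk W$, and commutes with base change. The same holds for $T^\pm_\chi$.

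At $w\mid N$ we impose the unramified condition. That is, we put
\begin{gather*}
U_w=C^\bullet(G_w/I_w,W^{I_w}\otimes A(\chi)),\qquad Q_w=C^\bullet(G_w,W_\chi)/U_w,\\
C(W_\chi)=\Cone\Bigl(C^\bullet(G_{K,\Sigma},W_\chi)\to\bigoplus_{w\mid N}Q_w\Bigr)[-1].
\end{gather*}
No condition is imposed at the other primes of $\Sigma$. These complexes are perfect and commute with base change. We recall from \cite[Prop.~7.8.8]{Nek06} the following fact.
\begin{equation}\label{eq:Sigma}
\parbox{0.85\textwidth}{If $\Sigma$ is enlarged and the unramified condition is imposed at the new primes, then inflation is a quasi-isomorphism from the old complex to the new one.}
\end{equation}

\begin{lemma}\label{lem:matrix}
The complex $C(W_\chi)$ is represented by a map $d:A^n\to A^{n-\rk W}$, placed in degrees $1$ and $2$, with $d\equiv0\pmod\fm$.
\end{lemma}

\begin{proof}
A perfect complex has a minimal free model, whose ranks are the dimensions of the cohomology of its reduction $\overline C$ modulo $\fm$. The reduction of $U_w$ is a subcomplex of $C^\bullet(G_w,\overline W)$ with cohomology in degrees $0,1$ and Euler characteristic zero. Hence $\rH^0(\overline C)\subset\rH^0(K,\overline W)=0$, and $\rH^3(\overline C)$ is the cokernel of $\rH^2(G_{K,\Sigma},\overline W)\to\bigoplus_{w\mid N}\rH^2(K_w,\overline W)$. This cokernel vanishes by Poitou--Tate duality, because the Cartier dual of $\overline W$ has no invariants. Tate's Euler characteristic formulas give $\dim\rH^1(\overline C)-\dim\rH^2(\overline C)=\rk W$.
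\end{proof}

If $M$ is a finite $A$-module or a coefficient ring over $A$, a vector $c\in M^n$ with $dc=0$ determines a class in $\rH^1(G_{K,\Sigma},W_\chi\otimes M)$ which is unramified at $N$. We call this class $c$ as well. For $w\mid p$ its localization is computed by a linear map
\[
\loc_w:A^n\to\rH^1(K_w,W_\chi)\simeq A^{\rk W},
\]
well defined up to maps factoring through $d$. Stacking the rows of $d$ and $\loc_v$ gives a square matrix, and we put
\[
\cF(W_\chi)=\det\begin{pmatrix}d\\ \loc_v\end{pmatrix}\in A.
\]
Up to a unit, this is independent of choices and commutes with base change.

For $\ell\mid N$ let $P_\ell(W,X)=\det(1-X\Frob_\ell\mid(W\otimes\Q_p)_{I_\ell})$.

\begin{lemma}\label{lem:Q}
Let $w\mid\ell\mid N$.
\begin{enumerate}
\item[(i)] If $A$ is $\Z_p$-flat, then $\rH^0(Q_w)=0$. Hence $\ker d$ injects into $\rH^1(G_{K,\Sigma},W_\chi)$.
\item[(ii)] If $A=A_0\llbracket\Gamma\rrbracket$ with $A_0$ finite and flat over $\Z_p$, and $\chi\Psi^{-1}$ takes values in $A_0$, then also $\rH^1(Q_w)=0$. Hence $\ker d=\rH^1(G_{K,\Sigma},W_\chi)$.
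\item[(iii)] For $\chi=\Psi$, the module $\rH^2(Q_w)=\rH^2(K_w,W_\Psi)$ has characteristic series $P_\ell(W,\ell^{-1}\gamma_w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\rH^1(I_w,W)=W_{I_w}(-1)$. For flat $A$, the Hochschild--Serre sequence therefore represents $Q_w$ by the endomorphism $\Frob_w-1$ of $W_{I_w}(-1)\otimes A(\chi)$, in degrees $1$ and $2$. This gives (i). In case (ii) the module is $Y\otimes\Lambda(\Psi)$ with $Y$ finitely generated over $\Z_p$. If a monic polynomial $P$ over $\Z_p$ kills $\Frob_w$ on $Y$, then $P(\gamma_w^{-1})$ kills the kernel and cokernel of $\Frob_w-1$. This element is nonzero modulo $p$, so it acts injectively on $Y\otimes\Lambda$, which gives (ii). It also shows that the torsion subgroup of $Y$ contributes only a finite module to the cokernel, which gives (iii).
\end{proof}

\subsection{Comparison I: the determinant modulo \texorpdfstring{$p$}{p}}

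Here $\Sigma$ is the set of primes dividing $Np$. Let $\fX_W$ be the dual of the group of classes in $\rH^1(K_\infty,\Hom(W,\mu_{p^\infty}))$ that are trivial at all places not above $v$. Thus $\fX_T=\fX_E$. By convention, a non-torsion module has characteristic ideal zero.

\begin{prop}\label{prop:char}
The determinant $\cF(W_\Psi)$ generates $\mathrm{char}_\Lambda(\fX_W)$. The same is true with the $\Z_p^2$-extension of $K$ in place of $K_\infty$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Q}, the cokernel of $\binom{d}{\loc_v}$ is an extension of
\[
\ker\Bigl(\rH^2(G_{K,\Sigma},W_\Psi)\to\bigoplus_{w\mid N}\rH^2(K_w,W_\Psi)\Bigr)
\quad\text{by}\quad
\coker\bigl(\rH^1(G_{K,\Sigma},W_\Psi)\to\rH^1(K_v,W_\Psi)\bigr).
\]
Since the local $\rH^2$ vanishes above $p$, the Poitou--Tate sequence exhibits $\fX_W$ as an extension of the same two modules. Nothing changes over the $\Z_p^2$-extension.
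\end{proof}

For $\ell\mid N$ we choose a factor $\cE_\ell(X)$ of $P_\ell(W_1,X)P_\ell(W_2,X)$ such that
\begin{equation}\label{eq:Euler}
\cE_\ell(X)P_\ell(T,X)\equiv P_\ell(W_1,X)P_\ell(W_2,X)\pmod p.
\end{equation}
If $\ell^2\mid N$, then $P_\ell(T,X)=1$ and we take the whole product. If $\ell\,\|\,N$, then $P_\ell(T,X)=1-a_\ell X$, and Tate's uniformization shows that $\phi,\psi$ are unramified at $\ell$ with values $a_\ell,\ell a_\ell$ in some order. In that case we take a linear factor congruent to $1-\ell a_\ell X$. For $w\mid\ell$ put $\cE_w=\cE_\ell(\ell^{-1}\gamma_w)$. Since $\gamma_{\bar w}=\gamma_w^{-1}\neq1$, we have
\begin{equation}\label{eq:Ew}
\mu(\cE_w)=0,\qquad\lambda(\cE_w)=\lambda(\cE_{\bar w}).
\end{equation}
Write $\cF_E=\cF(T_\Psi)$ and $\cF_i=\cF((W_i)_\Psi)$.

\begin{prop}\label{prop:algcong}
If $\cF_1$ and $\cF_2$ are nonzero modulo $p$, then up to a unit
\[
\cF_E\equiv\cF_1\cF_2\prod_{w\mid N}\cE_w\pmod p.
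\]
\end{prop}

\begin{proof}
Omit the conditions at $N$. As in Lemma~\ref{lem:matrix}, the complex
\[
\Cone\bigl(C^\bullet(G_{K,\Sigma},W_\Psi)\to C^\bullet(G_v,W_\Psi)\bigr)[-1]
\]
is represented by a square matrix. By Lemma~\ref{lem:Q}, its determinant is $\cF(W_\Psi)\prod_{w\mid N}P_\ell(W,\ell^{-1}\gamma_w)$ up to a unit, and the Euler factors are nonzero modulo $p$. The reduction of this complex modulo $p$ is an exact functor of $W/p$. For $W_1$ and $W_2$ the reduced matrices are injective, so the cokernel for $T$ is an extension of the cokernels for $W_1$ and $W_2$, in some order. Over the discrete valuation ring $\Lambda/p$, the length of the cokernel is the valuation of the determinant. Now use \eqref{eq:Euler}.
\end{proof}

\section{Analytic side}\label{sec:an}

In this section we recall the facts we need about $p$-adic $L$-functions, and deduce that $\cF_E$ and $\cL_E$ have the same Iwasawa invariants.

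\subsection{\texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-functions}

Let $g=\sum b_nq^n$ be a modular form of weight two on $\Gamma_0(N)$ over $\Z_p$. Its depletion $g^\flat=\sum_{p\nmid n}b_nq^n$ is a $p$-adic modular form. The Serre--Tate expansions of $g^\flat$ at the CM points attached to $K$ define integral measures, and a weighted sum of these is an element $\sL(g)\in\Lambda^\ur$ \cite[\S3]{CH}. At a character $\xi$ of infinity type $(n,-n)$, it computes the $\xi$-twisted trace of $(q\frac{d}{dq})^{n-1}g^\flat$ over the CM points. By construction $(\cL_E)=(\sL(f)^2)$. Serre--Tate expansion is linear and preserves integrality, so the $q$-expansion principle gives
\begin{equation}\label{eq:linear}
g_1^\flat\equiv g_2^\flat\pmod p\quad\Longrightarrow\quad\sL(g_1)\equiv\sL(g_2)\pmod{p\Lambda^\ur}.
\end{equation}

Let $N_\phi>1$ be the conductor of $\phi$. The prime-to-$p$ conductor of $E[p]^{ss}$ divides $N$, so $N_\phi^2\mid N$. In particular, the prime factors of $N_\phi$ split in $K$. Let $\mu_{\rm Katz}$ be Katz's measure on the ray class group of $K$ of conductor $N_\phi p^\infty$, attached to $v$ (\cite{Katz}, \cite[II.4.14]{dS}). Let $\tilde K/K$ be the $\Z_p^2$-extension. Define $\tilde\cL_i\in\Z_p^\ur\llbracket\Gal(\tilde K/K)\rrbracket$ by $\tilde\cL_i(\xi)=\int\theta_i\xi\,d\mu_{\rm Katz}$, and let $\cL_i$ be its image in $\Lambda^\ur$.

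\begin{theorem}[Katz, Hida, Rubin]\label{thm:GL1}\hfill
\begin{enumerate}
\item[(i)] The elements $\cL_1$ and $\cL_2$ generate the same ideal.
\item[(ii)] They are nonzero modulo $p$.
\item[(iii)] The dual of the group of classes in $\rH^1(\tilde K,\Q_p/\Z_p(\theta_i))$ unramified outside $v$ is a torsion module, whose characteristic ideal is generated over $\Z_p^\ur\llbracket\Gal(\tilde K/K)\rrbracket$ by $\tilde\cL_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is the functional equation \cite[II.6.4]{dS}, and (ii) is \cite[Thm.~I]{Hida}. Part (iii) is the two-variable main conjecture \cite{Rub91,Rub94} for the finite order characters $\phi$ and $\psi$, twisted in the second case by the character $\epsilon_{\rm cyc}\omega^{-1}$ of $\Gal(\tilde K/K)$. See also \cite{JLK}, where there is no restriction on $p$.
\end{proof}

Let $G=\sum_{n\geq1}b_nq^n$ be the Eisenstein series defined by
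\[
\sum b_nn^{-s}=L(\phi,s)L(\phi^{-1},s-1)\prod_{\ell\mid N}\cE_\ell(\ell^{-s}).
\]
It has weight two, trivial character, and level $N_\phi^2\prod_\ell\ell^{\deg\cE_\ell}$, which divides $N$.

\begin{theorem}[Kriz]\label{thm:Kriz}
Up to a unit of $\Lambda^\ur$ we have $\sL(G)=\cL_2\prod_{\ell\mid N}\cE_{w(\ell)}$, where $w(\ell)$ is one of the two primes of $K$ above $\ell$.
\end{theorem}

\begin{proof}
Our $G$ is the series $E_2^{\phi,\phi^{-1},(N)}$ of \cite{Kriz}. Its twisted traces over CM points are computed in \cite[Prop.~37]{Kriz}, and those of its depletion are matched with the values of Katz's measure in \cite[\S4]{Kriz}. This gives the identity at infinitely many characters of $\Gamma$, hence in $\Lambda^\ur$. The Gauss sum of $\phi$ that occurs there is a unit because $p\nmid N_\phi$.
\end{proof}

\subsection{Comparison II: equality of Iwasawa invariants}

\begin{theorem}\label{thm:inv}
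The module $\fX_E$ is $\Lambda$-torsion with characteristic series $\cF_E$. Moreover $\mu(\cF_E)=\mu(\cL_E)=0$ and $\lambda(\cF_E)=\lambda(\cL_E)$.
\end{theorem}

\begin{proof}
The residue fields of $\tilde K$ have no $p$-extensions, so in Theorem~\ref{thm:GL1}(iii) ``unramified'' means ``locally trivial''. Apply Proposition~\ref{prop:char} over $\tilde K$ and specialize the determinant to $\Lambda$. This gives $(\cF_1)=(\cL_2)$ and $(\cF_2)=(\cL_1)$. By Theorem~\ref{thm:GL1}(i), (ii) and Proposition~\ref{prop:algcong}, we obtain the first of the congruences
\[
\cF_E\equiv\cL_2^2\prod_{w\mid N}\cE_w,\qquad\cL_E\equiv\cL_2^2\prod_{\ell\mid N}\cE_{w(\ell)}^2\pmod{p\Lambda^\ur},
\]
both understood up to units. For the second, note that $a_\ell\equiv\phi(\ell)+\psi(\ell)$ for $\ell\nmid Np$. With \eqref{eq:Euler} this gives $f^\flat\equiv G^\flat\pmod p$, and we apply \eqref{eq:linear} and Theorem~\ref{thm:Kriz}. The theorem follows from \eqref{eq:Ew} and Proposition~\ref{prop:char}.
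\end{proof}

\section{A deformation argument}\label{sec:def}

In this section we prove the Heegner point divisibility for tamely ramified twists, Theorem~\ref{thm:twisted} below.

\subsection{The Selmer matrix and the Heegner vector}\label{ss:Heegner}

Let $m$ be squarefree and prime to $NpD_K$, and let $\Sigma$ be the set of primes dividing $Npm$. Write $K[c]$ for the ring class field of conductor $c$, and $\cG_m$ for the maximal pro-$p$ quotient of $\Gal(K[mp^\infty]/K)$. It is the product of $\Gamma$ and a finite group. From now on $W=T$, and $\chi$ factors through some $\cG_m$. In particular, conjugation by any element of $G_\Q\smallsetminus G_K$ inverts $\chi$.

For $w\mid p$, choose a basis of $\rH^1(K_w,T_\chi)$ whose first vector spans $\rH^1(K_w,T^+_\chi)$, and let $x_w,y_w$ be the two rows of $\loc_w$. Put
\[
D=\begin{pmatrix}d\\y_v\\y_{\bar v}\end{pmatrix}\in M_n(A),\qquad x=x_v.
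\]
The kernel of $D$ is the ordinary Selmer group. Up to sign, $\cF(T_\chi)$ is the determinant of the matrix obtained from $D$ by replacing its last row with $x$.

Fix a parametrization $X_0(N)\to E$ sending $\infty$ to $0$, and let $P[c]\in E(K[c])$ be the usual Heegner points. Let $\alpha_p$ be the unit root of $X^2-a_pX+p$. By the norm relations \cite[\S3.1]{PR}, the points
\[
\alpha_p^{-j}\bigl(P[mp^j]-\alpha_p^{-1}P[mp^{j-1}]\bigr)\in E(K[mp^j])\otimes\Z_p\qquad(j\geq1)
\]
are compatible under traces. Take their traces to the maximal $p$-extension of $K$ inside $K[mp^j]$. By Shapiro's lemma and Lemma~\ref{lem:Q}(ii), the Kummer images define a vector $z_m\in\ker d$ for $A=\Z_p\llbracket\cG_m\rrbracket$ and the inverse tautological character. Since $\phi(p)\neq1$, the curve $\tilde E$ has no $p$-torsion over $p$-extensions of $\F_p$. So the Kummer images vanish in the local cohomology of $T^-$, which means that $Dz_m=0$. By base change we get a vector $z_m(\chi)\in\ker D$ for every $\chi$.

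If $\chi$ factors through $\cG_m$ and $\ell\nmid NpmD_K$, the tame norm relations read
\begin{equation}\label{eq:norm}
z_{m\ell}(\chi)=
\begin{cases}
a_\ell\,z_m(\chi)&\text{if $\ell$ is inert in $K$,}\\
\bigl(a_\ell-\chi(\Frob_w)-\chi(\Frob_{\bar w})\bigr)z_m(\chi)&\text{if $\ell=w\bar w$,}
\end{cases}
\end{equation}
where $z_m(\chi)$ is inflated to the larger set of primes.

Call $\ell_0\nmid Np$ a \emph{twisting prime} if it splits in $K$, $\ell_0\equiv1\pmod p$, and $\phi(\ell_0)\neq1$. Then Frobenius at $\ell_0$ has eigenvalues $\phi(\ell_0)^{\pm1}\neq1$ on $E[p]$. Hence for $w\mid\ell_0$ and every $\chi$, the complex $C^\bullet(G_w,T_\chi)$ is acyclic modulo $\fm$, and so it is acyclic.

\begin{theorem}\label{thm:twisted}
Let $\ell_0$ be a twisting prime and $\mathcal O$ the ring of integers of a finite extension of $\Q_p$. Let $\xi:\Gal(K[\ell_0]/K)\to\mathcal O^\times$ be a character of $p$-power order that is ramified above $\ell_0$. Put $R=\mathcal O\llbracket\Gamma\rrbracket$ and $\chi=\xi\Psi$. Then $\cF(T_\chi)$ divides $(xz_{\ell_0}(\chi))^2$ in $R[1/p]$.
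\end{theorem}

\subsection{Two lemmas on matrices}

\begin{lemma}\label{lem:Cramer}
Let $D$ be an $n\times n$ matrix over a domain, $z$ a column, and $x,z^*$ rows. Suppose that $Dz=0$, that $z^*D=0$, and that the last entry of $z^*$ equals $xz\neq0$. Let $\cF$ be the determinant of $D$ with its last row replaced by $x$. Then
\[
(xz)^2\adj(D)=\cF\cdot zz^*.
\]
\end{lemma}

\begin{proof}
Either $\adj(D)=0$, or $D$ has rank $n-1$ and its two kernels are spanned by $z$ and $z^*$. In both cases $\adj(D)=c\,zz^*$ for some $c$ in the fraction field. Now $\cF$ is the product of $x$ and the last column of $\adj(D)$, so $\cF=c\,(xz)^2$.
\end{proof}

\begin{lemma}\label{lem:coprime}
Let $D=D_0+\sum_iu_iD_i+\cdots$ be a square matrix over $\Qpb\llbracket u_1,\dots,u_r\rrbracket$ with $\det D=0$. Put $S=\ker D_0$. Suppose that the space of alternating forms on $S$ has a basis $b_1,\dots,b_r$ with the following property:
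\begin{equation}\label{eq:radical}
\text{if $t\in\Qpb^{\,r}$, $s\in S$ and $\textstyle\sum_it_iD_is\in\operatorname{im}D_0$, then $s$ lies in the radical of $\textstyle\sum_it_ib_i$.}
\end{equation}
Then every common divisor of the entries of $\adj(D)$ is a unit.
\end{lemma}

\begin{proof}
Let $\nu=\dim S$. Row and column operations bring $D$ to the form $\diag(1,\dots,1,D')$, where $D'$ has size $\nu$ and no constant term. The linear part $L(u)$ of $D'$ is the map $S\to\coker D_0$ induced by $\sum u_iD_i$. The entries of $\adj(D)$ generate the same ideal as the minors of $D'$ of size $\nu-1$. Since $\det D'=0$ we have $\det L=0$. By \eqref{eq:radical} every alternating form on $S$ is degenerate, so $\nu$ is odd. If $\nu=1$ there is nothing more to prove.

Let $\nu\geq3$, and suppose that a non-unit divides all these minors. Each minor of $L$ is either zero or the initial form of the corresponding minor of $D'$. So the minors of $L$ of size $\nu-1$ vanish on a hypersurface. For $t$ on this hypersurface, the radical of $\sum t_ib_i$ has dimension at least $2$, hence at least $3$ by parity. But a form with such a radical is specified by a three-dimensional subspace of $S$ and an alternating form on the quotient. These data depend on $3(\nu-3)+\binom{\nu-3}{2}=r-3$ parameters, which is a contradiction.
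\end{proof}

\subsection{The choice of auxiliary primes}\label{ss:primes}

For the rest of this section, $R$ and $\chi$ are as in Theorem~\ref{thm:twisted}, with matrices $D,x$ and Heegner vector $z=z_{\ell_0}(\chi)$. We may assume that $xz\neq0$.

Fix a maximal ideal $\mathfrak P$ of $R[1/p]$. It is the kernel of a homomorphism to $\Qpb$. Let $\alpha$ be the resulting specialization of $\chi$, and put
\[
V_\alpha=T\otimes\Qpb(\alpha),\qquad S=\ker(D\otimes_R\Qpb).
\]
By Lemma~\ref{lem:Q}(i), $S$ is a subspace of $\rH^1(K,V_\alpha)$. The group $\Omega=\ker(\rho|_{G_K})\cap\ker\alpha$ is normal in $G_\Q$, and the elements of $S$ restrict to homomorphisms on it.

For $g\in G_\Q\smallsetminus G_K$ and a cocycle $c$ with values in $T_\chi$, or in a base change of it, put $c^g(\gamma)=\rho(g)c(g^{-1}\gamma g)$. This is a cocycle for $T_{\chi^{-1}}$. Inner automorphisms act trivially on cohomology, so as classes
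\begin{equation}\label{eq:conj}
c^\tau=\chi(\tau g)\,c^g.
\end{equation}

\begin{lemma}\label{lem:span}
There are $h_1,\dots,h_r\in\Omega$ such that the forms
\[
b_i(s,s')=\bigl\langle s((\tau h_i)^2),\,s'((\tau h_i)^2)\bigr\rangle
\]
are a basis of the space of alternating forms on $S$.
\end{lemma}

\begin{proof}
Some inertia element above $\ell_0$ acts trivially on $T$ and is sent by $\alpha$ to a root of unity $\zeta\neq1$ of odd order. This element is central in $G_K/\Omega$, so $\zeta-1$ kills $\rH^1(G_K/\Omega,V_\alpha)$. Therefore restriction to $\Omega$ is injective on $S$. The same element shows that $V_\alpha\not\simeq V_{\alpha^{-1}}$, and both are irreducible by Lemma~\ref{lem:open}.

Let $s_1,\dots,s_\nu$ be a basis of $S$. The homomorphism
\[
\Omega\to V_\alpha^\nu\oplus V_{\alpha^{-1}}^\nu,\qquad h\mapsto\bigl((s_j(h))_j,(s_j^\tau(h))_j\bigr)
\]
is $G_K$-equivariant. Its image spans the target, for otherwise Schur's lemma would give a linear relation among the $s_j|_\Omega$ or among the $s_j^\tau|_\Omega$. Now $s((\tau h)^2)=\rho(\tau)s^\tau(h)+s(h)$. So the maps $s\mapsto s((\tau h)^2)$, for $h\in\Omega$, form a subgroup of $\Hom(S,V_\alpha)$ that spans it. Such a subgroup is Zariski dense. The pullbacks of $\langle\,,\rangle$ by these maps therefore span the same space as its pullbacks by all linear maps $S\to V_\alpha$. The latter include all decomposable alternating forms.
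\end{proof}

\begin{lemma}\label{lem:primes}
For each $k\geq1$ there are distinct inert primes $\ell_1,\dots,\ell_r$, with Frobenius elements $g_1,\dots,g_r\in G_\Q$, such that
\[
0\neq a_{\ell_i}\in p^k\Z_p,\qquad\ell_i+1\in p^k(a_{\ell_1}\cdots a_{\ell_r})^2\Z_p,
\]
and such that $g_i\to\tau h_i$ as $k\to\infty$.
\end{lemma}

\begin{proof}
In a suitable basis $\rho(\tau h_i)=\diag(1,-1)$. This is a limit of matrices $\diag(y,-y^{-1})$ with nonzero trace, and $\rho$ is an open map by Lemma~\ref{lem:open}. So arbitrarily close to $\tau h_i$ there is an element $g_i'\notin G_K$ with determinant $-1$ and nonzero trace in $p^k\Z_p$. Read as conditions on traces and determinants, the displayed conditions define an open subset of $G_\Q^r$ containing $(g_1',\dots,g_r')$. Apply the \v{C}ebotarev density theorem.
\end{proof}

\subsection{Local conditions with a slope}

Fix $k$ and primes as in Lemma~\ref{lem:primes}, and let $\Sigma_k$ be the set of primes dividing $Np\ell_0\ell_1\cdots\ell_r$. Consider one pair $(\ell,g)=(\ell_i,g_i)$, and let $\sigma=\sigma_i$ lift a generator of tame inertia in the same decomposition group. The element $g^2$ is a Frobenius for $K_\ell$. Since it commutes with $g$ and $p$ is odd, it has trivial image in every $\cG_m$. On $T$ we have
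\begin{equation}\label{eq:CH}
g^2-1=a_\ell\,g-(\ell+1).
\end{equation}

Let $A$ be a coefficient ring over $R/p^k$, and keep the name $\chi$ for the induced character. Let $M$ be $A$ or a finite $A$-module. Then $G_{K_\ell}$ acts trivially on $T_\chi\otimes M$, and $G_{K_\ell}^{\rm ab}/p^k$ is free over $\Z/p^k$ on $\sigma$ and $g^2$. So a local class $c$ is an arbitrary pair of values $c(\sigma),c(g^2)$. We say that $c$ has \emph{slope} $\beta\in A$ if
\[
c(\sigma)=\beta\cdot\rho(g)\,c(g^2).
\]
The local condition of slope $\beta$ is the subcomplex $U_\ell\subset C^\bullet(G_{K_\ell},T_\chi)$ made of all $0$-cochains and of the $1$-cocycles of slope $\beta$. It is isomorphic to $A^2\xrightarrow{0}A^2$ and commutes with base change. The quotient complex has $\rH^0=0$, so imposing this condition replaces $\rH^1$ of a Selmer complex by the subgroup of classes of slope $\beta$. Slope $0$ is quasi-isomorphic to the unramified condition.

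The cup product on $\rH^1(K_\ell,\Z/p^k)$ is alternating and perfect. We may therefore choose the generator $\sigma$ so that the local Tate pairing is
\begin{equation}\label{eq:tame}
\inv_\ell(c\cup c')=\langle c(\sigma),c'(g^2)\rangle-\langle c(g^2),c'(\sigma)\rangle.
\end{equation}

\begin{lemma}\label{lem:rec}
Let $c\in\rH^1(G_{K,\Sigma_k},T_\chi\otimes M)$ and $c'\in\rH^1(G_{K,\Sigma_k},T_\chi)$, with $M$ a finite $A$-module. Suppose that they are unramified at $N$ and have slopes $\beta_i$ and $\beta_i'$ at $\ell_i$, for $1\leq i\leq r$. Then in $M$ we have
\[
\sum_{w\mid p}\inv_w(c\cup c'^\tau)=\sum_{i=1}^r\chi(\tau g_i)\,(\beta_i-\beta_i')\,\langle c(g_i^2),c'(g_i^2)\rangle.
\]
\end{lemma}

\begin{proof}
The local invariants of $c\cup c'^\tau\in\rH^2(G_{K,\Sigma_k},M(1))$ add up to zero. Those above $N$ vanish because both classes are unramified, and those above $\ell_0$ vanish because the local cohomology does. At $\ell=\ell_i$ we have $\ell\equiv-1$ and $\rho(g)^2\equiv1$ modulo $p^k$. Hence
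\[
c'^g(g^2)=\rho(g)c'(g^2),\qquad c'^g(\sigma)=-\rho(g)c'(\sigma)=-\beta_i'\,c'(g^2).
\]
As $\det\rho(g)\equiv-1$, formula \eqref{eq:tame} gives $\inv_\ell(c\cup c'^g)=(\beta_i'-\beta_i)\langle c(g^2),c'(g^2)\rangle$. Now use \eqref{eq:conj}.
\end{proof}

\subsection{Deforming the Heegner vector}

Put $B=R\llbracket u_1,\dots,u_r\rrbracket$ and $(u)=(u_1,\dots,u_r)$, and let $h_K$ be the class number of $K$. Form the complex of \S\ref{ss:complex} for $\chi$ over $B/p^k$, using the set $\Sigma_k$, and impose in addition the slope $h_Ku_i$ at each $\ell_i$, $1\leq i\leq r$. The proof of Lemma~\ref{lem:matrix} applies unchanged, so we obtain matrices $D^{(k)},x^{(k)}$ as in \S\ref{ss:Heegner}.

Modulo $(u)$ the new conditions are the unramified ones. By \eqref{eq:Sigma}, the complex then becomes $C(T_\chi)\otimes_RR/p^k$, compatibly with global classes and their localizations. A quasi-isomorphism of minimal complexes is an isomorphism. After lifting bases, and changing $\loc_v,\loc_{\bar v}$ by maps factoring through the differential, we may therefore assume that
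\[
D^{(k)}\equiv D,\qquad x^{(k)}\equiv x\pmod{(p^k,u)}.
\]
In particular, the size $n$ of $D^{(k)}$ does not depend on $k$.

\begin{prop}\label{prop:z}
There is a column $z^{(k)}$ over $B/p^k$ with $D^{(k)}z^{(k)}=0$ and $z^{(k)}\equiv z\pmod{(p^k,u)}$.
\end{prop}

\begin{proof}
Put $\Pi=a_{\ell_1}\cdots a_{\ell_r}$, and let $p^e$ generate the ideal $p^k\Pi^2\Z_p$, so that $p^e\mid\ell_i+1$. By (disc), the group $\Gal(K[\ell_i]/K[1])$ is cyclic of order $\ell_i+1$, generated by $\sigma_i$. Define $\eta_i:G_K\to\Z/(\ell_i+1)$ by $\gamma^{h_K}=\sigma_i^{\eta_i(\gamma)}$ on $K[\ell_i]$. It is unramified outside $\ell_i$, and $\eta_i(\sigma_i)=h_K$. Put
\[
A'=R[Y_1,\dots,Y_r]/\bigl((1+Y_i)^{p^e}-1\bigr)_i,\qquad\chi'=\chi\prod_i(1+Y_i)^{\eta_i}.
\]
Let $D'$ and $z'=z_{\ell_0\ell_1\cdots\ell_r}(\chi')$ be the matrix and vector of \S\ref{ss:Heegner} over $A'$. They involve no condition at the $\ell_i$.

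\emph{Division.} Expand $z'$ in the $R$-basis of $A'$ given by the monomials of degree less than $p^e$ in each $Y_i$. By \eqref{eq:norm}, setting $Y_i=0$ for all $i$ in a subset $I$ makes $z'$ divisible by $\prod_{i\in I}a_{\ell_i}$. So the coefficient of a monomial is divisible by the product of the $a_{\ell_i}$ for which $Y_i$ does not occur in it. The constant coefficient is $\Pi z$. Hence the substitution $Y_i=a_{\ell_i}u_i$ turns $z'$ into $\Pi c$, where $c$ is a vector over $R[u_1,\dots,u_r]$ whose constant term is the inflation of $z$.

Since $p\mid a_{\ell_i}$, this substitution defines a ring homomorphism $A'\to B/p^k\Pi^2$. From $D'z'=0$ we get $D'c\equiv0\pmod{p^k\Pi}$. Thus $c$ is an ordinary Selmer class for $\chi'$ over $B/p^k\Pi$.

\emph{The slope.} Represent $c$ by a cocycle and restrict it to $G_{K_{\ell_i}}$, where it factors through the tame quotient. Write $g=g_i$ and $\sigma=\sigma_i$. The element $\sigma$ acts by the scalar $y=(1+a_{\ell_i}u_i)^{h_K}$. As $y\equiv1\pmod p$, the sum $1+y+\dots+y^{p^e-1}$ is divisible by $p^e$, so it is zero. Hence $\sigma^{p^e}$ acts trivially and $c(\sigma^{p^e})=0$. The relation $g^2\sigma=\sigma^{\ell_i^2-1}\sigma g^2$ now gives $c(g^2\sigma)=c(\sigma g^2)$, that is, $(g^2-1)c(\sigma)=(\sigma-1)c(g^2)$. By \eqref{eq:CH} this says
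\[
a_{\ell_i}\,\rho(g)\,c(\sigma)\equiv\bigl((1+a_{\ell_i}u_i)^{h_K}-1\bigr)\,c(g^2)\pmod{p^k\Pi}.
\]
Dividing by $a_{\ell_i}$ and using $p^k\mid a_{\ell_i}$, we find $\rho(g)c(\sigma)\equiv h_Ku_i\,c(g^2)\pmod{p^k}$. Modulo $p^k$ we also have $\chi'\equiv\chi$ and $\rho(g)^2\equiv1$. So $c$ reduces to an ordinary Selmer class for $\chi$ of slope $h_Ku_i$ at each $\ell_i$, which specializes to $z$ at $u=0$. This is the required vector.
\end{proof}

\begin{prop}\label{prop:zstar}
There is a row $z^{*(k)}$ over $B/p^k$ with $z^{*(k)}D^{(k)}=0$ and last entry $x^{(k)}z^{(k)}$.
\end{prop}

\begin{proof}
Write $A=B/p^k$ and $\cH=x^{(k)}z^{(k)}$. Let $Y$ be the quotient of the module of rows $A^n$ by the first $n-1$ rows of $D^{(k)}$. We must show that $\cH$ kills the image in $Y$ of the last row $y_{\bar v}$. By Krull's intersection theorem it is enough to do so in each $M=Y/\fm^jY$.

Let $c\in M^n$ be the column formed by the images of the standard basis vectors. The product of any row with $c$ is the image of that row in $M$. Hence $dc=0$ and $y_vc=0$. Apply Lemma~\ref{lem:rec} to $c$ and $c'=z^{(k)}$. The right side is zero, since the slopes agree. The term at $v$ is zero, since both classes come from the isotropic line $T^+$. At $\bar v$, the class $c'^\tau$ is $\cH$ times a generator of $\rH^1(K_{\bar v},T^+_{\chi^{-1}})$. By local duality this module pairs perfectly with $\rH^1(K_{\bar v},T^-_\chi)$, on which $y_{\bar v}$ is a coordinate. The lemma therefore says that $\cH\cdot y_{\bar v}c=0$.
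\end{proof}

\subsection{Proof of Theorem~\ref{thm:twisted}}

Lift $D^{(k)},x^{(k)},z^{(k)},z^{*(k)}$ to the compact ring $B$, and let $k$ run through a subsequence along which the lifts converge. The limits $\mathbf D,\mathbf x,\mathbf z,\mathbf z^*$ satisfy the hypotheses of Lemma~\ref{lem:Cramer}, and the first three specialize to $D,x,z$ at $u=0$. In particular $\det\mathbf D=0$.

Specialize $R$ at $\mathfrak P$, and write $D_0+\sum u_iD_i+\cdots$ for the image of $\mathbf D$ over $\Qpb\llbracket u_1,\dots,u_r\rrbracket$. We claim that \eqref{eq:radical} holds for the forms $b_i$ of Lemma~\ref{lem:span}. Let $s,s'\in S$, and suppose that $D_0\dot s+\sum t_iD_is=0$ for some vector $\dot s$. After scaling, $t,s,\dot s,s'$ have entries in the ring of integers $\mathcal O'$ of a finite extension of $\Q_p$ containing the image of $R$. Fix $j$, and map $B$ to the finite ring $A=(\mathcal O'/p^j)[\varepsilon]/(\varepsilon^2)$ by $u_i\mapsto\varepsilon t_i$. For large $k$, the matrices $D^{(k)}$ and $\mathbf D$ have the same image over $A$. Then $s+\varepsilon\dot s$ is an ordinary Selmer class with slopes $\varepsilon h_Kt_i$ that reduces to $s$ modulo $\varepsilon$, while $s'$ is one with slopes $0$. For these two classes the left side of Lemma~\ref{lem:rec} vanishes, and we obtain
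\[
h_K\sum_i\alpha(\tau g_i)\,t_i\,\langle s(g_i^2),s'(g_i^2)\rangle\equiv0\pmod{p^j}.
\]
Represent $s$ and $s'$ by fixed continuous cocycles, and let first $k$ and then $j$ tend to infinity. Since $g_i\to\tau h_i$ and $\alpha(h_i)=1$, we get $\sum t_ib_i(s,s')=0$. This proves the claim.

The ring $B$ is regular and local, hence factorial. Let $\delta\in B$ be a greatest common divisor of the entries of $\adj(\mathbf D)$. By Lemma~\ref{lem:coprime}, its constant term $\delta_0\in R$ does not lie in $\mathfrak P$. By Lemma~\ref{lem:Cramer}, the determinant of $\mathbf D$ with its last row replaced by $\mathbf x$ divides $\delta\cdot(\mathbf{xz})^2$. Setting $u=0$, we find that $\cF(T_\chi)$ divides $\delta_0\cdot(xz)^2$. As $\mathfrak P$ was an arbitrary maximal ideal of $R[1/p]$, the theorem follows.\qed

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

\subsection{Removing the twist}

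Let $\cH_E=xz_1(\Psi)\in\Lambda$. This is the coordinate of the $\Lambda$-adic Heegner class in the free rank one module $\rH^1(K_v,T^+_\Psi)$.

\begin{prop}\label{prop:untwist}
The element $\cF_E$ divides $\cH_E^2$ in $\Lambda$.
\end{prop}

\begin{proof}
Fix $k\geq1$. Since $p$ splits in $K$ and $\Q_p(\mu_{p^k})/\Q_p$ is totally ramified, some Frobenius element at $p$ fixes $K(\mu_{p^k})$. The character $\phi$ is nontrivial on it. By the \v{C}ebotarev density theorem there is therefore a twisting prime $\ell_0\equiv1\pmod{p^k}$. Let $\Delta$ be the maximal $p$-quotient of $\Gal(K[\ell_0]/K)$, and $I\subset\Delta$ the inertia group of either prime above $\ell_0$. Then $I$ is the $p$-part of the cyclic group $\Gal(K[\ell_0]/K[1])$ of order $\ell_0-1$, so $p^k$ divides $\#I$.

Let $\chi$ be the product of $\Psi$ and the tautological character of $\Delta$, with values in $\Lambda[\Delta]$. Put $\cF_\Delta=\cF(T_\chi)$ and $\cH_\Delta=xz_{\ell_0}(\chi)$. The augmentation $\Lambda[\Delta]\to\Lambda$ sends these to unit multiples of $\cF_E$ and $\cH_E$. Indeed, above $\ell_0$ both the local complex of $T_\Psi$ and its unramified subcomplex are acyclic, so \eqref{eq:Sigma} applies. Moreover, the factor in \eqref{eq:norm} is a unit, since it reduces to $\phi(\ell_0)+\phi(\ell_0)^{-1}-2\neq0$.

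Let $\gamma$ be a topological generator of $\Gamma$. Since $\mu(\cF_E)=0$ by Theorem~\ref{thm:inv}, Weierstrass division over the complete local ring $\Z_p[\Delta]$ gives
\[
\cH_\Delta^2=Q\cdot\cF_\Delta+J,
\]
where $Q\in\Lambda[\Delta]$ and $J$ is a polynomial in $\gamma-1$ over $\Z_p[\Delta]$ of degree less than $\lambda(\cF_E)$. Let $\xi$ be a character of $\Delta$ that is nontrivial on $I$. The series $\xi(\cF_\Delta)$ has the same Iwasawa invariants as $\cF_E$, and by Theorem~\ref{thm:twisted} it divides $\xi(J)$ after inverting $p$. Comparing degrees gives $\xi(J)=0$.

It follows that $(\sigma-1)J=0$ for all $\sigma\in I$, so $J$ is a multiple of $\sum_{\sigma\in I}\sigma$. Its augmentation is then divisible by $p^k$, and therefore $\cH_E^2\in(\cF_E,p^k)$. This holds for every $k$, so $\cH_E^2\in(\cF_E)$.
\end{proof}

\subsection{Proof of the main conjecture}

The last ingredient is the explicit reciprocity law, which we need only after inverting $p$.

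\begin{theorem}[Castella--Hsieh]\label{thm:ERL}
There is an isomorphism of $\Lambda^\ur[1/p]$-modules
\[
\rH^1(K_v,T^+_\Psi)\otimes_\Lambda\Lambda^\ur[1/p]\xrightarrow{\ \sim\ }\Lambda^\ur[1/p]
\]
that sends $\loc_vz_1(\Psi)$ to $\sL(f)$.
\end{theorem}

\begin{proof}
Up to a unit, the map is Perrin-Riou's big logarithm. See \cite[Thms.~5.1 and 5.7]{CH}, and \cite[\S4]{BCK} for the formulation in weight two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:inv}, $\fX_E$ is torsion with characteristic series $\cF_E$. By Theorem~\ref{thm:ERL}, the elements $\cH_E^2$ and $\cL_E$ generate the same ideal of $\Lambda^\ur[1/p]$. Proposition~\ref{prop:untwist} thus shows that $\cF_E$ divides $\cL_E$ in $\Lambda^\ur[1/p]$. Since $\mu(\cF_E)=0$, it does so in $\Lambda^\ur$. By Theorem~\ref{thm:inv} again, the quotient has $\mu=\lambda=0$, and so it is a unit.
\end{proof}

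\end{document}
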